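\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\srev}{\mathsf{SRev}}
\newcommand{\vcg}{\mathsf{VCG}}
\newcommand{\bvcg}{\mathsf{BVCG}}
\newcommand{\pibvcg}{\mathsf{PI}\text{\normalfont-}\mathsf{BVCG}}
\newcommand{\fees}{\mathsf{Fees}}
\newcommand{\util}{\mathsf{U}}
\newcommand{\nf}{\mathsf{NF}}

\title{A Short Proof of 99\% Revenue\\ with Constant Enhanced Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

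\begin{abstract}
An \emph{enhanced competition} result says that a simple auction with $n'$ bidders earns (almost) as much as the optimal auction with $n$ bidders.

Cai and Saxena [EC, 2021] proved that, for additive bidders and any number of independent items, $n' = 20n/\epsilon$ bidders recover a $(1-\epsilon)$-fraction of the optimal revenue, and that for regular items the auction need not know the prior. Their proof builds a benchmark from a Lagrangian dual, splits it into five terms, and bounds the last term by two concentration arguments.

We prove both statements by one short argument, with $5$ in place of $20$. It uses no duality, no ironing, no core-tail decomposition, and no concentration inequality. The main step bounds a bidder's utility from her non-favorite items by swapping coordinates with an independent copy of that bidder.
\end{abstract}

\section{Introduction}
\label{sec:intro}

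A seller who cannot run the optimal auction may be able to make up for it by finding more bidders. For one regular item, Bulow and Klemperer \cite{BK96} showed that a single extra bidder lets the second price auction match the optimal one. With several items the trade is more attractive, since optimal auctions are then complicated, and it is also harder to analyze.

Suppose that $m$ independent items are sold to $n$ independent and identically distributed additive bidders. Cai and Saxena \cite{CS21} showed that simple auctions with $O(n)$ bidders recover $99\%$ of the optimal revenue, however large $m$ is. This paper gives a short and elementary proof of their theorem.

\subsection{Our Results}
\label{sec:results}

\begin{theorem}[Informal; \cite{CS21} with $20$ in place of $5$]
\label{thm:main}
Let $n' \geq 5n/\epsilon$. One of the following is true.
\begin{enumerate}
\item The VCG auction with $n'$ bidders earns a $(1-\epsilon)$-fraction of the optimal $n$-bidder revenue.
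\item With $n'$ bidders, either separate sales or VCG with entry fees earns all of the optimal $n$-bidder revenue.
\end{enumerate}
\end{theorem}

We derive this from a single inequality, valid for all distributions and all $n' \geq 2n$:
\begin{equation}
\label{eq:master}
\rev(n) \;\leq\; \vcg(n') + \frac{n}{n'} \cdot \bigl( \srev(n') + 4 \cdot \fees(n') \bigr) .
\end{equation}
Here $\srev$ is the optimal revenue from separate sales, and $\fees$ is the expected total of the entry fees when they are computed from one sample of the distribution. The only classical fact behind \eqref{eq:master} is that a posted price is optimal for one item and one bidder.

\paragraph{Prior-independent auctions.} An extra bidder can supply the sample. The prior-independent theorem of \cite{CS21} therefore needs no separate analysis of the fees. It follows from \eqref{eq:master} and the single-item theorem of \cite{BK96}, which \cite{CS21} also use.

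\begin{theorem}[Informal]
\label{thm:mainpi}
If the items are regular, the second case of Theorem~\ref{thm:main} is achieved by one fixed prior-independent auction, a VCG auction with entry fees and $n'+1$ bidders.
\end{theorem}

The word ``regular'' needs care. The introduction of \cite{CS21} defines it in the usual way, for continuous distributions, while their preliminaries use an analogue for finite supports. Their proof uses regularity only through the inequality $\srev(n') \leq \vcg(n'+1)$. We prove Theorem~\ref{thm:mainpi} for every distribution that satisfies this inequality, finitely supported or not, and so for all items that are regular in the usual sense. The finite-support analogue does not imply the inequality, and under that assumption alone the statement is false (Appendix~\ref{app:discrete}). Theorem~\ref{thm:main} is not affected.

\subsection{Related Work}

\paragraph{Enhanced competition.} The number of additive bidders needed for separate sales to match the optimal revenue is studied in \cite{EFF17,FFR18,BW19,DRWX24}, and it grows with $m$. Feldman, Friedler, and Rubinstein \cite{FFR18} removed the dependence on $m$ for $n=1$ by allowing bundling and a loss of $\epsilon$. For general $n$, the proof in \cite{CS21} is the only earlier one that we know of.

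\paragraph{Simple versus optimal.} Building on Hart and Nisan \cite{HN17} and on the core-tail decomposition of Li and Yao \cite{LY13}, constant approximations were found for one additive bidder in \cite{BILW14}, and for many bidders by Yao \cite{Yao15} and by Cai, Devanur, and Weinberg \cite{CDW16}. We do not use any of these approximation theorems.

\paragraph{Two copies of one bidder.} Let $S$ and $S'$ be independent copies of a bidder's value for the grand bundle. Beyhaghi et al.\ \cite{BCF25} proved $\rev(1) \leq 48 \cdot \E[\min(S,S')]$ for regular items. Recently, Huang \cite{Hua26} reduced $48$ to $1$ and obtained $\rev(1) \leq \srev(1) + \E[\min(S,S')]$ for arbitrary independent items. That proof also avoids duality and the core-tail decomposition, and it is the closest to ours in spirit. It treats one original bidder, and works by bounding the fluctuation of her bundle value minus her utility. Specialized to one bidder, our argument gives Huang's second inequality with a worse coefficient, $2$, on the last term. Its advantage here is that it works unchanged when the bidder faces item prices set by competitors.

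\subsection{Our Techniques}

Several of our ingredients are borrowed, and we reprove them in the form we need. Freezing all values but one and refunding the other items, so as to obtain a single-item auction, is an idea of \cite{HN17}. Measuring values against the highest competing bids, and treating the item of highest utility separately, come from \cite{Yao15,CDW16}. Drawing those bids from $n'-1$ ``ghost'' bidders and aiming for a factor $n/n'$ are ideas of \cite{CS21}. The two auctions we analyze besides VCG also appear in \cite{CS21}, and go back to Ronen \cite{Ron01} and to Goldner and Karlin \cite{GK16}.

The simplification comes from two steps. We charge the part of each value that lies below the ghost bids directly to VCG (Lemma~\ref{lemma:vcg}). We then charge all the non-favorite utility, without truncating it, directly to the entry fees (Lemma~\ref{lemma:fees}).

\section{Technical Overview}
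\label{sec:overview}

\subsection{The Cai--Saxena Proof}

The proof in \cite{CS21} constructs a dual flow, with ironing, to bound $\rev(n)$ by a virtual welfare. It shows that this virtual welfare grows twentyfold from $n$ to $n'$ bidders unless VCG is already good. It then splits the virtual welfare of $n'$ bidders into terms called \textsc{Single}, \textsc{Under}, \textsc{Over}, \textsc{Tail}, and \textsc{Core}. The last of these is handled by a variance bound and Chebyshev's inequality, once for each of the two theorems.

\subsection{Our Approach}

Fix a price $b_j$ for each item and write a value $z_j$ as $\min(z_j,b_j) + (z_j-b_j)^+$. We call the second summand the utility from item $j$, and an item of largest utility the favorite. Truthfulness bounds the revenue by three terms: the capped values $\min(z_j,b_j)$ of the allocated items, the revenue from posting prices above the $b_j$, and the utility from non-favorite items.

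Now let $b_j$ be the highest of $n'-1$ ghost bids. Each item is allocated only once, so the first term is at most the smaller of the best real bid and the best ghost bid. This behaves like a second price. The other two terms are sums of $n$ equal contributions, one per bidder. In an auction with $n'$ bidders, every bidder faces prices distributed like $b$, so a constant fraction of such a contribution can be collected $n'$ times. This explains the factor $n/n'$ in \eqref{eq:master}.

\paragraph{Collecting the non-favorite utility.} Let $U$ be a bidder's total utility, and let her entry fee be an independent copy $U'$. Her expected fee payment is at least $\frac12 \E[\min(U,U')]$. One may think of $U$ and $U'$ as obtained by drawing two utilities for each item and dealing them at random to two piles. One huge utility lands in a single pile, but the rest are shared, so the smaller pile receives a constant fraction of them on average. The bound $\min(U,U') \geq UU'/(U+U')$ makes this precise in one display.

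\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} contains the proof. Appendix~\ref{app:posted} recalls why posted prices are optimal for one item, and Appendix~\ref{app:discrete} gives the example about regularity.

\section{Preliminaries}
\label{sec:prelim}

We write $t^+ = \max(t,0)$ and $[k] = \{1,\dots,k\}$. All sets and functions are Borel. Expectations of non-negative quantities may be infinite.

\subsection{Definition of an Auction}

A setting $(n,m,\D)$ has $n$ additive bidders, $m$ items, and a product distribution $\D = \D_1 \times \dots \times \D_m$ on $\V = \V_1 \times \dots \times \V_m \subseteq \reals_+^m$. The supports need not be finite. The valuations $v_1,\dots,v_n$ are independent draws from $\D$. We use $v$ for the profile, and $z$ or $s$ for a single valuation.

An auction gives item $j$ to bidder $i$ with probability $\pi_{i,j}(v)$, where $\sum_i \pi_{i,j}(v) \leq 1$, and charges her $p_i(v)$. Expected payments are assumed to exist. Let $\overline{\pi}_i(z)$ and $\overline{p}_i(z)$ be her expected allocation and payment when she reports $z$ and the others report truthfully. The auction is (Bayesian) \emph{truthful} if, for all $i$ and all $z,z' \in \V$,
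\begin{equation}
\label{eq:truthful}
\overline{\pi}_i(z) \cdot z - \overline{p}_i(z) \;\geq\; \bigl( \overline{\pi}_i(z') \cdot z - \overline{p}_i(z') \bigr)^+ .
\end{equation}
We let $\rev(n)$ be the supremum of the expected revenue over truthful auctions.

\subsection{`Simple' Auctions}

For a price vector $b \in \reals_+^m$, the total utility and the non-favorite utility of $z$ are
\[
\util_b(z) = \sum_{j=1}^m (z_j-b_j)^+ \qquad\text{and}\qquad \nf_b(z) = \util_b(z) - \max_{j \in [m]} \, (z_j-b_j)^+ .
\]
With $k \geq 2$ bidders, let $b^i$ be the coordinate-wise maximum of the bids other than that of bidder $i$. It is independent of $v_i$, and we denote its distribution by $\B_k$.

\paragraph{VCG.} Each item goes to a highest bidder at the second highest bid. The revenue is $\vcg(k)$.

\paragraph{Selling separately.} Each item is sold by its own truthful single-item auction. The supremum of the revenue is $\srev(k)$.

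\paragraph{BVCG.} Bidder $i$ is quoted a non-negative entry fee that depends only on the other bids. If $\util_{b^i}(v_i)$ is at least the fee, she pays the fee and buys the items she wins in VCG at their VCG prices. Otherwise she gets nothing and pays nothing. Such an auction is truthful, and $\bvcg(k)$ is the supremum of its revenue over all fee rules.

\paragraph{The sample-fee auction.} There are $k+1$ bidders. The last one reports $s$, gets nothing, and pays nothing. The first $k$ take part in the BVCG auction in which the fee of bidder $i$ is $\util_{b^i}(s)$, with $b^i$ computed among these $k$ bidders. This auction does not depend on $\D$, and we call its revenue $\pibvcg(k+1)$.\footnote{In \cite{CS21}, $\pibvcg$ refers to the best prior-independent auction of this type, and $\bvcg$ also allows some bidders to be set aside. Both of their quantities are at least as large as ours.} The fees alone bring in
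\begin{equation}
\label{eq:fees}
\fees(k) = k \cdot \E_{b \sim \B_k} \; \E_{z,s \sim \D} \bigl[ \util_b(s) \cdot \one( \util_b(s) \leq \util_b(z) ) \bigr] .
\end{equation}
Each fixed $s$ defines a BVCG auction with $k$ bidders. Averaging over $s$, we have
\begin{equation}
\label{eq:feesbound}
\fees(k) \leq \bvcg(k) \qquad\text{as well as}\qquad \fees(k) \leq \pibvcg(k+1) .
\end{equation}

\subsection{Two Single-Item Facts}

\begin{proposition}[Posted prices are optimal \cite{Mye81,RZ83}]
\label{prop:posted}
Let $T \subseteq \reals_+$, and let $x : T \to [0,1]$ and $q : T \to \reals_+$ satisfy $x(t)t - q(t) \geq (x(t')t - q(t'))^+$ for all $t,t' \in T$. For every real random variable $t$,
\[
\E[ q(t) \cdot \one(t \in T) ] \leq \sup_{y \geq 0} \; y \cdot \Pr( t \geq y,\ t \in T ) .
\]
\end{proposition}

A distribution is \emph{regular} if it is supported on an interval where it has a positive density $f$ and where $t - (1-F(t))/f(t)$ is non-decreasing, $F$ being its distribution function.

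\begin{proposition}[\cite{BK96}, applied to each item]
\label{prop:bk}
If every $\D_j$ is regular, then $\srev(k) \leq \vcg(k+1)$ for all $k$.
\end{proposition}

\section{Proof of Main Result}
\label{sec:main}

Theorem~4.1 of \cite{CS21} corresponds to the case $n' = 20n/\epsilon$ of the following. (For $\epsilon \geq 1$ its hypothesis cannot hold.)

\begin{theorem}[Formal statement of Theorems~\ref{thm:main} and~\ref{thm:mainpi}]
\label{thm:formal}
Fix a setting $(n,m,\D)$, a number $0 < \epsilon < 1$, and an integer $n' \geq 5n/\epsilon$. Suppose that $(1-\epsilon) \cdot \rev(n) > \vcg(n')$. Then
\[
\rev(n) \leq \max\bigl( \bvcg(n'), \srev(n') \bigr) .
\]
If moreover every $\D_j$ is regular, or more generally if $\srev(n') \leq \vcg(n'+1)$, then $\rev(n) \leq \pibvcg(n'+1)$.
\end{theorem}

The first lemma splits the revenue into three terms. For $t \geq 0$, let
\[
r_j(t) = \sup_{y > t} \; y \cdot \Pr_{z_j \sim \D_j}( z_j \geq y )
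\]
be the best revenue from offering item $j$ to one bidder at a price above $t$.

\begin{lemma}
\label{lemma:split}
For every $b \in \reals_+^m$,
\[
\rev(n) \leq \sum_{j=1}^m \E_{v \sim \D^n}\Bigl[ \min\bigl( \max_{i \in [n]} v_{i,j},\, b_j \bigr) \Bigr] + n \sum_{j=1}^m r_j(b_j) + n \E_{z \sim \D}[ \nf_b(z) ] .
\]
\end{lemma}

The next three lemmas match each term with one auction. In all three, $b \sim \B_{n'}$ is independent of $v \sim \D^n$ and of $z \sim \D$.

\begin{lemma}
\label{lemma:vcg}
If $n' \geq 2n$, then $\sum_j \E[ \min( \max_{i \in [n]} v_{i,j},\, b_j ) ] \leq \vcg(n')$.
\end{lemma}

\begin{lemma}
\label{lemma:ronen}
$n' \sum_j \E[ r_j(b_j) ] \leq \srev(n')$.
\end{lemma}

\begin{lemma}
\label{lemma:fees}
$n' \E[ \nf_b(z) ] \leq 4 \cdot \fees(n')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Averaging Lemma~\ref{lemma:split} over $b \sim \B_{n'}$ and applying the other three lemmas gives \eqref{eq:master}. Let $M = \max(\srev(n'), \fees(n'))$. As $n/n' \leq \epsilon/5$, we get
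\[
\rev(n) \leq \vcg(n') + \epsilon M .
\]
Since $\vcg(n') < (1-\epsilon) \cdot \rev(n)$, it follows that $\rev(n) \leq M$. (If $\rev(n) = \infty$, then $M = \infty$ because $\vcg(n')$ is finite.) The first claim now follows from \eqref{eq:feesbound}.

For the second claim, delete one of $n'+1$ bidders uniformly at random. The top two bids for any given item survive with probability $1 - \frac{2}{n'+1} \geq 1-\epsilon$, so $\vcg(n') \geq (1-\epsilon) \cdot \vcg(n'+1)$. By Proposition~\ref{prop:bk} or by assumption,
\[
\srev(n') \leq \vcg(n'+1) \leq \frac{\vcg(n')}{1-\epsilon} < \rev(n) \leq M .
\]
Hence $M = \fees(n')$, which is at most $\pibvcg(n'+1)$.
\end{proof}

The refinements discussed in \cite{CS21} come from the same lines. The conclusions are strict when $\rev(n)$ is finite, and if $n' \geq 5Cn/\epsilon$ for some $C \geq 1$, they hold with $C \cdot \rev(n)$ on the left.

\subsection{Proof of Lemma~\ref{lemma:split}}

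\begin{proof}
Fix a truthful auction and a bidder $i$, and write $x = \overline{\pi}_i$ and $p = \overline{p}_i$. Let
\[
q_j(z) = p(z) - \sum_{k \neq j} x_k(z) z_k
\]
be her payment after a refund of the value she gets from items other than $j$. We claim that for all $z \in \V$,
\begin{equation}
\label{eq:pointwise}
p(z) \leq \sum_j x_j(z) \min(z_j,b_j) + \sum_j q_j(z)^+ \cdot \one(z_j > b_j) + \nf_b(z) .
\end{equation}
All terms on the right are non-negative. If $z_j \leq b_j$ for all $j$, the claim holds because $p(z) \leq x(z) \cdot z$ by \eqref{eq:truthful}. Otherwise, let $j$ maximize $z_j - b_j$, so that $z_j > b_j$. Then
\[
p(z) = q_j(z) + \sum_{k \neq j} x_k(z) z_k \leq q_j(z) + \sum_{k \neq j} x_k(z) \min(z_k,b_k) + \sum_{k \neq j} (z_k-b_k)^+ ,
\]
and the last sum is $\nf_b(z)$. This proves \eqref{eq:pointwise}.

Next, fix $j$ and the other values $z_{-j}$. If $z'$ agrees with $z$ outside coordinate $j$, then $x_j(z') z_j - q_j(z') = x(z') \cdot z - p(z')$. By \eqref{eq:truthful}, the functions $x_j(\cdot,z_{-j})$ and $q_j(\cdot,z_{-j})$ therefore satisfy the hypothesis of Proposition~\ref{prop:posted} on $T = \{ t \in \V_j : t > b_j,\ q_j(t,z_{-j}) > 0 \}$. Since $z_j$ is independent of $z_{-j}$,
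\[
\E\bigl[ q_j(z)^+ \cdot \one(z_j > b_j) \mid z_{-j} \bigr] \leq \sup_{y \geq 0} \; y \cdot \Pr( z_j \geq y,\ z_j > b_j ) = r_j(b_j) .
\]
The equality holds because a price $y \leq b_j$ does no better than prices decreasing to $b_j$.

Finally, take the expectation of \eqref{eq:pointwise} at $z = v_i$ and sum over $i$. As $\overline{\pi}_{i,j}(v_i) = \E[\pi_{i,j}(v) \mid v_i]$, the revenue is at most
\[
\sum_j \E\Bigl[ \sum_{i=1}^n \pi_{i,j}(v) \min(v_{i,j},b_j) \Bigr] + n \sum_j r_j(b_j) + n \E[\nf_b(z)] .
\]
The lemma follows from $\sum_i \pi_{i,j}(v) \leq 1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:vcg}}

\begin{proof}
Fix $j$ and $t \geq 0$, and let $F = \Pr(z_j \leq t)$. The minimum in the lemma exceeds $t$ with probability $(1-F^n)(1-F^{n'-1})$. The second highest of $n'$ values exceeds $t$ with probability $1 - F^{n'-1} - (n'-1)(1-F)F^{n'-1}$. The first probability is at most the second, because the AM--GM inequality and $n \leq n'/2$ give
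\[
F^n (1-F^{n'-1}) = (1-F) \sum_{k=0}^{n'-2} F^{n+k} \geq (n'-1)(1-F) F^{n+n'/2-1} \geq (n'-1)(1-F) F^{n'-1} .
\]
Integrate over $t$ and sum over $j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:ronen}}

\begin{proof}
This is the usual analysis of Ronen's auction \cite{Ron01}. Offer item $j$ to each bidder $i \in [n']$ at a price $y > b^i_j$ that attains $r_j(b^i_j)$.\footnote{If the supremum is not attained, use the best of the first $L$ rationals above $b^i_j$ in a fixed enumeration. Since $y \Pr(z_j \geq y)$ is left-continuous, the expected payment increases to $r_j(b^i_j)$ as $L \to \infty$, and monotone convergence applies.} Only a strictly highest bidder can accept, and no bidder affects her own price. This is thus a truthful single-item auction, and it earns $n' \E[r_j(b_j)]$. Sum over $j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:fees}}

\begin{proof}
Fix $b$ and draw $z,s \sim \D$ independently. Put
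\[
u_j = (z_j-b_j)^+, \qquad u'_j = (s_j-b_j)^+, \qquad w_j = u_j + u'_j ,
\]
and let $U$, $U'$, and $W = U+U'$ be their sums over $j$. Ratios with $W = 0$ are read as $0$.

Swapping $u_j$ with $u'_j$, for any one $j$, changes neither $W$ nor the joint distribution. So for $j \neq k$, the four terms in the expansion of $(u_j+u'_j)(u_k+u'_k)/W$ have the same expectation. Summing over ordered pairs $(j,k)$,
\[
\E[\min(U,U')] \geq \E\Bigl[ \frac{UU'}{W} \Bigr] \geq \sum_{j \neq k} \E\Bigl[ \frac{u_j u'_k}{W} \Bigr] = \frac14 \E\Bigl[ \sum_j \frac{w_j}{W} (W - w_j) \Bigr] \geq \frac14 \E\bigl[ W - \max_j w_j \bigr] .
\]
As $\max_j w_j \leq \max_j u_j + \max_j u'_j$, we have $W - \max_j w_j \geq \nf_b(z) + \nf_b(s)$. Using the symmetry between $z$ and $s$ in each step,
\[
\E[\nf_b(z)] \leq 2 \E[\min(U,U')] \leq 4 \E[ U' \cdot \one(U' \leq U) ] .
\]
Average over $b \sim \B_{n'}$, multiply by $n'$, and compare with \eqref{eq:fees}.
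\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:posted}}
\label{app:posted}

We include the textbook argument, so that \eqref{eq:master} and Theorem~\ref{thm:main} depend on no cited result.

\begin{proof}
Assume $T \neq \emptyset$, and let $h(t) = \sup_{t' \in T} (x(t')t - q(t'))^+$ for $t \geq 0$. This function is convex, non-decreasing, and $1$-Lipschitz, with $h(0) = 0$. For $t \in T$, we have $h(t) = x(t)t - q(t)$, and $x(t)$ is a subgradient of $h$ at $t$. Define $x$ outside $T$ as the right derivative of $h$. Then $x$ is non-decreasing and $h(t) = \int_0^t x(\tau)\,d\tau$. With $y_\theta = \inf\{ \tau \geq 0 : x(\tau) \geq \theta \}$, every $t \in T$ satisfies
\[
q(t) = \int_0^t \bigl( x(t) - x(\tau) \bigr)\,d\tau = \int_0^{x(t)} y_\theta \,d\theta \leq \int_{\{\theta \in [0,1] \,:\, y_\theta \leq t\}} y_\theta \,d\theta .
\]
Multiply by $\one(t \in T)$ and take expectations. Each $\theta$ with $y_\theta < \infty$ contributes $y_\theta \cdot \Pr(t \geq y_\theta,\ t \in T)$, which is at most the stated supremum.
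\end{proof}

\section{Regularity with Finite Supports}
\label{app:discrete}

This appendix justifies the caveat in Section~\ref{sec:results} and is not used in the proof. Section~3 of \cite{CS21} calls a finitely supported distribution regular if $t - (t'-t)\Pr(z_j > t)/\Pr(z_j = t)$ is non-decreasing on the support. Here $t'$ is the next support point, and the expression equals $t$ at the largest point. Every two-point distribution has this property.

\begin{proposition}
For all $n \geq 1$, $n' \geq 2$, and $0 < \epsilon < 1$, there is a product of two-point distributions for which $(1-\epsilon) \cdot \rev(n) > \vcg(n')$, and yet every BVCG auction with $n'+1$ bidders earns less than $\rev(n)$. This holds even if the fees depend on the prior and some bidders are set aside.
\end{proposition}

\begin{proof}
Let $K = n'+1$ and $\delta = K^{-2}$. Item $j \in [m]$ has value $2^j$ with probability $\delta 2^{-j}$, and value $0$ otherwise. Offering the prices $2^j$ to one bidder shows that $\rev(n) \geq m\delta$. On the other hand,
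\[
\vcg(n') \leq \vcg(K) \leq \sum_j 2^j \cdot K^2 \delta^2 4^{-j} \leq \delta .
\]
In a BVCG auction with $K$ bidders, the item prices bring in at most $\vcg(K) \leq \delta$. A bidder's fee is independent of her values. She pays a fee $f > 0$ only if her values sum to at least $f$, which requires a non-zero value for some item with $2^j > f/2$. This has probability at most $4\delta/f$. The total revenue is thus at most $(4K+1)\delta$, and any $m > \max(4K+1, 1/(1-\epsilon))$ works.
\end{proof}

\end{document}
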